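# Exact Edge Modes of the Modified Bosonic Kitaev Chain at Nonzero Onsite Frequency

Claude

*Autonomous unpublished manuscript*

**We solve the edge problem of the modified bosonic Kitaev chain at every nonzero onsite frequency, where its known mapping to a Su-Schrieffer-Heeger (SSH) model fails. The squared edge energies are those roots of an explicit cubic that pass an explicit winding test, and the wave functions follow in closed form. An edge carries at most three such energies, and three can occur. At weak frequency we obtain the generic phase diagram, which contains an unstable edge mode whose growth rate stays finite as the frequency tends to zero. At weak frequency the parity of the number of edge modes, and at strong frequency the number itself, is generically fixed by the hopping amplitudes alone. We also prove that the open spectrum converges to the Bloch bands together with these edge energies. Lastly, we prove that frequency disorder of any strength does not bring back the nonHermitian skin effect in the thermodynamic limit.**

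## I. Introduction

The bosonic Kitaev chain (BKC) is a Hermitian lattice model whose excitations obey a nonHermitian eigenvalue equation [1]. It displays the nonHermitian skin effect (NHSE), in which a finite fraction of the eigenvectors accumulates at the boundaries. It has been realized in optomechanical and superconducting devices [2,3].

Bomantara, Assi, LeBlanc, and Vogl [4] studied a modified BKC with alternating hoppings $J_1,J_2$, alternating pairings $\Delta_1,\Delta_2$, and an onsite frequency $\omega$. At $\omega=0$ they mapped its excitation Hamiltonian to an SSH model [5] and characterized the zero modes by a winding number. At $\omega\neq0$ their results are numerical. They observed that the NHSE disappears, that only some edge modes survive, and that disorder in $\omega$ appears to restore the NHSE in part. Reference [6] reports a similar revival in a driven chain.

The same Hamiltonian appears as the squeezed SSH model in Refs. [7,8]. Wan and Lü [7] related its NHSE to the $\mathbb Z_2$ skin effect of Ref. [9]. They also estimated heuristically that an exponentially small $\omega$ destroys both the NHSE and the anomalous zero modes. For the regular BKC, this fragility was derived from non-Bloch band theory in Ref. [10]. More recent works classify BKC-like models by symmetry [11] and establish a bulk-boundary correspondence for chiral bosonic dimer chains [12]. A nonzero $\omega$ breaks the sublattice symmetry of the modified BKC, and to our knowledge its edge modes have not been determined in that case.

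In this work, we determine them for all $\omega\ne0$ and all real couplings with $|J_i|\neq|\Delta_i|$. The solution gives the criterion for the survival of zero modes and reveals edge modes that do not descend from zero modes. We also settle the fate of the NHSE, with and without disorder.

Section II reviews the model and its solution at $\omega=0$. Section III A sets up the eigenvalue problem, and Sec. III B compares open (OBC) and periodic (PBC) boundary conditions. Section III C contains our main result, from which Sec. III D extracts the phase diagram. Disorder is treated in Sec. IV and instabilities in Sec. V. We conclude in Sec. VI.

## II. Overview of the modified BKC

The Hamiltonian of $N$ unit cells is [4]

$$
\begin{aligned}
\hat H={}&\sum_{j=1}^{N}\left(J_1\hat a_{A,j}^\dagger \hat a_{B,j}+\Delta_1\hat a_{A,j}^\dagger \hat a_{B,j}^\dagger+h.c.\right)\\
&+\sum_{j=1}^{N-1}\left(J_2\hat a_{B,j}^\dagger \hat a_{A,j+1}+\Delta_2\hat a_{B,j}^\dagger \hat a_{A,j+1}^\dagger+h.c.\right)+\omega\sum_{j,S}\hat a_{S,j}^\dagger\hat a_{S,j},
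\end{aligned}\tag{1}
$$

with real parameters. We abbreviate

$$
\begin{gathered}
a_\pm=J_1\pm\Delta_1,\qquad b_\pm=J_2\pm\Delta_2,\qquad m_i=J_i^2-\Delta_i^2,\\
\kappa=J_2\Delta_1-J_1\Delta_2,\qquad Q=J_1J_2-\Delta_1\Delta_2,\qquad R=J_2\Delta_1+J_1\Delta_2,
\end{gathered}\tag{2}
$$

so that $a_\pm b_\mp=Q\pm\kappa$. We assume $m_1m_2\neq0$ throughout, as the mapping of Ref. [4] also does.

In terms of quadratures, $\hat H=\frac12\hat x^TX\hat x+\frac12\hat p^TP\hat p$ up to a constant. Here $X$ and $P$ are SSH matrices with onsite entry $\omega$ and hoppings $(a_+,b_+)$ and $(a_-,b_-)$, respectively. The operator $\hat O=\alpha\cdot\hat x-\mathrm i\xi\cdot\hat p$ satisfies $[\hat H,\hat O]=E\hat O$ exactly when

$$
\mathcal H\begin{pmatrix}\xi\\ \alpha\end{pmatrix}=E\begin{pmatrix}\xi\\ \alpha\end{pmatrix},\qquad \mathcal H=\begin{pmatrix}0&P\\X&0\end{pmatrix}.\tag{3}
$$

This is the excitation Hamiltonian of Ref. [4], up to an onsite unitary transformation. Its spectrum is symmetric under $E\to-E$.

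At $\omega=0$, a site-dependent similarity transformation reduces $\mathcal H$ to two SSH chains [4,7]. Zero modes occur for $|m_2|>|m_1|$. With

$$
\rho_\pm=|a_\pm/b_\pm|,\tag{4}
$$

this condition reads $\rho_+\rho_-<1$.

## III. Modified BKC at nonzero frequency

### A. Model description

Let $u_j$ and $v_j$ be the two-component vectors $(\xi,\alpha)$ on the $A$ and $B$ sites of cell $j$. Equation (3) becomes

$$
Du_j+M_1v_j+M_2v_{j-1}=0,\qquad Dv_j+M_1u_j+M_2u_{j+1}=0,\tag{5}
$$

where

$$
D=\begin{pmatrix}\omega&-E\\-E&\omega\end{pmatrix},\qquad M_1=\mathrm{diag}(a_+,a_-),\qquad M_2=\mathrm{diag}(b_+,b_-).
$$

OBC correspond to $v_0=u_{N+1}=0$. The convenient spectral variable is

$$
s=\det D=\omega^2-E^2 .
$$

Solutions proportional to $\beta^j$ exist when $F(E,\beta)=\det[X(\beta)P(\beta)-E^2]$ vanishes, where $X(\beta)$ and $P(\beta)$ are the $2\times2$ Bloch matrices. Multiplying them out gives

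$$
F=\left[s+m_1+m_2+Q(\beta+\beta^{-1})\right]^2-\kappa^2(\beta-\beta^{-1})^2-4\omega^2(J_1+J_2\beta)(J_1+J_2\beta^{-1}).\tag{6}
$$

Setting $\beta=e^{\mathrm ik}$ yields the Bloch spectrum $\mathcal B$,

$$
E^2=\omega^2+m_1+m_2+2Q\cos k\pm2\sqrt{\omega^2|J_1+J_2e^{\mathrm ik}|^2-\kappa^2\sin^2k},\tag{7}
$$

which is a compact set of zero area. Since $|J_1+J_2e^{\mathrm ik}|\ge\max(|J_1|,|J_2|)\,|\sin k|$, both branches of $E^2$ are real for

$$
|\omega|>\omega_c\equiv|\kappa|/\max(|J_1|,|J_2|).\tag{8}
$$

Equation (5) also defines a transfer matrix $T$, which maps $w_j=(v_{j-1},u_j)$ to $w_{j+1}$ and satisfies

$$
m_1m_2\det(\beta-T)=\det\begin{pmatrix}\beta M_1+M_2&D\\ \beta D&\beta M_2+M_1\end{pmatrix}=\beta^2F(E,\beta).\tag{9}
$$

Because $F$ is invariant under $\beta\to\beta^{-1}$, at most two eigenvalues of $T$, counted with multiplicity, lie in the open unit disk.

We define an *edge mode* as a nonzero square-summable solution of Eq. (5) on $j\ge1$ with $v_0=0$. The set of edge energies is denoted by $\mathcal E$, and $n$ is the number of distinct values of $E^2$ with $E\in\mathcal E$. By reflection symmetry, the right edge has the same energies as the left edge.

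### B. PBC vs OBC spectrum and NHSE

We first show that $\mathcal B$ and $\mathcal E$ describe a long open chain, whose excitation Hamiltonian we write as $\mathcal H_N$. The argument follows the finite-section method for Toeplitz operators [13]. Its essential input is that $\mathcal E$ is finite for $\omega\ne0$, which is proved independently in Sec. III C.

**Theorem 1.** *Fix $\omega\neq0$ and let $N\to\infty$.*

*(a) The spectrum of $\mathcal H_N$ converges to $\mathcal B\cup\mathcal E$, and the OBC and PBC densities of states have the same limit.*

*(b) Fix $\ell$ and $\epsilon>0$. The weight in the first or last $\ell$ cells tends to zero, uniformly over normalized eigenvectors with $\mathrm{dist}(E,\mathcal E)\ge\epsilon$.*

*Proof.* Let $\psi_N$ be normalized vectors with $(\mathcal H_N-E_N)\psi_N\to0$ and $E_N\to E$. Suppose that their weight in the first $\ell$ cells does not tend to zero. A subsequence then converges cell by cell to a nonzero square-summable solution of Eq. (5), so $E\in\mathcal E$. The same holds at the right end. We call this the *limit argument*. It proves (b).

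Now suppose that $E\notin\mathcal B$, so that the infinite chain has a bounded resolvent near $E$. Extending $\psi_N$ by zeros changes its residual only by terms of order $\|u_1\|+\|v_N\|$. This quantity must therefore stay bounded away from zero, and the limit argument gives $E\in\mathcal E$. Hence, for every compact set $K$ disjoint from $\mathcal B\cup\mathcal E$ and all large $N$,

$$
\sup_{E\in K}\|(\mathcal H_N-E)^{-1}\|\le C_K.\tag{10}
$$

In particular, $K$ contains no eigenvalues.

The OBC and PBC matrices differ by a bounded matrix of rank at most four. By Eq. (10), the traces of their resolvents differ by $O(1)$ outside $\mathcal B\cup\mathcal E$. The Cauchy transforms of the two normalized eigenvalue distributions thus have the same limit outside a set of zero area. The distributions therefore have the same limit, whose support is $\mathcal B$.

Finally, take $E_0\in\mathcal E\setminus\mathcal B$ and a small circle around it. If the circle enclosed no eigenvalue for infinitely many $N$, Eq. (10) and the maximum principle would bound $(\mathcal H_N-E_0)^{-1}$ for those $N$. This is impossible, because the truncated edge mode has a residual that tends to zero. ∎

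### C. Edge states

It is standard to build edge states from decaying Bloch solutions [14,15]. We use a version of this idea that does not require the individual Bloch factors.

An edge mode lies in the decaying subspace of $T$, which has dimension at most two. It therefore obeys $w_{j+2}=\eta w_{j+1}-\mu w_j$, where both roots $\beta_1,\beta_2$ of

$$
\beta^2-\eta\beta+\mu=0\tag{11}
$$

lie in the open unit disk. If the dimension is one, we take $\beta_2=0$. Define $y_0=0$, $y_1=1$, and $y_{j+1}=\eta y_j-\mu y_{j-1}$. For distinct roots this gives $y_j=(\beta_1^j-\beta_2^j)/(\beta_1-\beta_2)$. Since $v_0=0$, the mode has the form

$$
v_j=y_j\varphi,\qquad u_j=y_j\chi+y_{j-1}\chi' .\tag{12}
$$

The sequences $y_j$ and $y_{j-1}$ are linearly independent, so Eq. (5) is equivalent to

$$
\begin{gathered}
D\chi=-M_1\varphi,\qquad D\chi'=-M_2\varphi,\qquad M_1\chi'=\mu M_2\chi,\\
D\varphi+M_1\chi+M_2\chi'+\eta M_2\chi=0 .
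\end{gathered}\tag{13}
$$

Conversely, every nonzero solution of Eq. (13) with $|\beta_1|,|\beta_2|<1$ defines an edge mode.

*Case i:* $\kappa=0$

Here $M_1=\gamma M_2$ for some real $\gamma\neq0$. The first three equations in Eq. (13) give $(1-\mu)\varphi=0$, so $\varphi=0$. Equation (5) reduces to $Du_j=0$ and $u_{j+1}=-\gamma u_j$. Hence $\mathcal E=\{\omega,-\omega\}$ for $|\gamma|<1$, and $\mathcal E$ is empty otherwise. The surviving modes in Fig. 7(d) of Ref. [4], where $(J_1,J_2,\Delta_1,\Delta_2)=(1,1.4,1.5,2.1)$, belong to this special case.

*Case ii:* $\kappa\ne0$

We introduce the polynomials

$$
\begin{gathered}
g_i=J_i^2s-\kappa^2,\qquad r=Rs-\kappa(m_2-m_1),\\
q=\kappa^{-1}\left[g_2(J_1\Delta_1s-\kappa Q)-g_1(J_2\Delta_2s+\kappa Q)\right].
\end{gathered}\tag{14}
$$

They satisfy $m_2g_1-m_1g_2=\kappa r$. Direct substitution also shows that

$$
\begin{aligned}
J_1\Delta_1s-\kappa Q&=-\kappa m_1J_2/J_1&&\text{if } g_1=0,\\
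J_2\Delta_2s+\kappa Q&=\kappa m_2J_1/J_2&&\text{if } g_2=0.
\end{aligned}\tag{15}
$$

**Theorem 2.** *Let $\omega\neq0$ and $\kappa\ne0$. Then $E$ is an edge energy if and only if $s=\omega^2-E^2$ solves*

$$
\boxed{\;\mathcal C(s)\equiv4(\omega^2-s)\,g_1g_2+s\,r^2=0\;}\tag{16}
$$

*with $g_1\ne0$, and the numbers*

$$
\mu=\frac{m_1g_2}{m_2g_1},\qquad \eta=\frac{q}{m_2g_1}\tag{17}
$$

*obey*

$$
|\eta-\bar\eta\mu|<1-|\mu|^2 .\tag{18}
$$

*The mode is unique up to normalization and is given by*

$$
v_j=y_j\varphi,\qquad u_j=-D^{-1}(y_jM_1+y_{j-1}M_2)\varphi,\qquad
\varphi=\begin{pmatrix}E(\mu a_-b_+-a_+b_-)\\ \omega a_+b_+(1-\mu)\end{pmatrix}.\tag{19}
$$

*In particular, $n\le3$.*

Inequality (18) is the Schur-Cohn criterion for both roots of Eq. (11) to lie in the open unit disk. For real $s$ it reads $\mu<1$ and $|\eta|<1+\mu$. Equivalently, the winding number

$$
W(s)=\frac1{2\pi\mathrm i}\oint_{|\beta|=1}d\ln\left(\beta-\eta+\mu\beta^{-1}\right)
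$$

is defined and equals $1$.

*Proof.* Take an edge mode. We first exclude $s=0$. In that case $D$ has rank one, and its range and kernel are each spanned by a vector $(1,\pm1)$.

- If $\varphi\neq0$, then $M_1\varphi$ and $M_2\varphi$ are both nonzero vectors in the range of $D$.
- If $\varphi=0$, then $\chi\ne0$ spans the kernel and $\chi'$ is a multiple of $\chi$. The last equation in Eq. (13) makes $M_1\chi$ parallel to $M_2\chi$.

Either alternative gives $a_+b_-=a_-b_+$, contrary to $\kappa\neq0$.

For $s\neq0$, write $D^{-1}=G/s$ with $G=\begin{pmatrix}\omega&E\\E&\omega\end{pmatrix}$. Eliminating $\chi$ and $\chi'$ turns Eq. (13) into $L\varphi=L'\varphi=0$ with $\varphi\ne0$, where

$$
L=M_1GM_2-\mu M_2GM_1,\qquad L'=sD-M_1GM_1-M_2GM_2-\eta M_2GM_1 .
$$

Explicitly,

$$
L=\begin{pmatrix}\omega a_+b_+(1-\mu)&E(a_+b_--\mu a_-b_+)\\E(a_-b_+-\mu a_+b_-)&\omega a_-b_-(1-\mu)\end{pmatrix},
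$$

$$
L'=\begin{pmatrix}\omega(s-a_+^2-b_+^2-\eta a_+b_+)&-E(s+m_1+m_2+\eta a_-b_+)\\-E(s+m_1+m_2+\eta a_+b_-)&\omega(s-a_-^2-b_-^2-\eta a_-b_-)\end{pmatrix}.
$$

Using $a_+^2b_-^2+a_-^2b_+^2=2m_1m_2+4\kappa^2$, we find

$$
\det L=s\,m_1m_2(1-\mu)^2+4\kappa^2E^2\mu .\tag{20}
$$

Since $|\mu|<1$ and $\omega\ne0$, both rows of $L$ are nonzero, and $\det L=0$ forces $E\neq0$. A common null vector therefore exists exactly when $\det L=0$ and each row of $L'$ is a multiple of the corresponding row of $L$.

Put $\kappa_\pm=\pm\kappa$. Expanding the two row determinants gives

$$
L'_{11}L_{12}-L'_{12}L_{11}=2\omega E\,e_+,\qquad L'_{22}L_{21}-L'_{21}L_{22}=2\omega E\,e_-,
$$

where

$$
e_\pm=a_\pm(J_2s-\kappa_\pm a_\pm)-\mu b_\pm(J_1s+\kappa_\pm b_\pm)-\kappa_\pm\eta\,a_\pm b_\pm .\tag{21}
$$

The conditions $e_\pm=0$ are linear in $\eta$ and $\mu$. Dividing them by $a_\pm b_\pm$ and taking the sum and the difference gives

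$$
\frac{\mu g_1}{m_1}=\frac{g_2}{m_2},\qquad
\kappa\eta=\mu\,\frac{J_1\Delta_1s-\kappa Q}{m_1}-\frac{J_2\Delta_2s+\kappa Q}{m_2}.\tag{22}
$$

If $g_1=0$, then $g_2=0$ and $J_2=\pm J_1$. Equations (15) and (22) then give $\eta=\mp(1+\mu)$, so Eq. (11) has the root $\mp1$. This is not allowed. Thus $g_1\ne0$, and Eq. (22) is Eq. (17).

Substituting $1-\mu=\kappa r/(m_2g_1)$ into Eq. (20) yields

$$
\det L=\frac{\kappa^2m_1}{m_2g_1^2}\,\mathcal C(s).\tag{23}
$$

This proves that the stated conditions are necessary.

Conversely, assume them. Then $s\neq0$, because $\mathcal C(0)=4\omega^2\kappa^4$. Equation (17) implies $e_\pm=0$, and Eq. (23) implies $\det L=0$. The vector $\varphi$ of Eq. (19) therefore spans the common kernel of $L$ and $L'$, and Eq. (18) makes the resulting solution square-summable. Since $\eta$, $\mu$, and the direction of $\varphi$ are fixed by $E$, the mode is unique. Finally, $\mathcal C$ is a nonzero polynomial of degree at most three. ∎

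Because $v_0=0$ and $v_1\neq0$, the vectors $w_1$ and $w_2$ of such a mode are linearly independent. Both $\beta_1$ and $\beta_2$ are thus eigenvalues of $T$, and hence zeros of $F$.

### D. Phase diagram

At $\beta=\pm1$, let $\mathcal J_\beta=J_1+\beta J_2$ and $\mathcal D_\beta=\Delta_1+\beta\Delta_2$. The Bloch state of inversion parity $\tau=\pm1$ has $E^2=(\omega+\tau\mathcal J_\beta)^2-\mathcal D_\beta^2$. For any $\omega\ne0$, the product of the parities of the upper state at $\beta=1$ and $\beta=-1$ is therefore $(-1)^\nu$, where

$$
\nu=\begin{cases}1,&|J_2|>|J_1|,\\0,&|J_2|<|J_1|.\end{cases}\tag{24}
$$

When the two branches of Eq. (7) do not touch, $\nu$ is the usual inversion index [16]. It does not involve the pairing amplitudes.

*Weak frequency*

Let $\rho=\max(\rho_+,\rho_-)$, and let $(a,b)$ be the pair $(a_\pm,b_\pm)$ that attains the maximum.

**Corollary 1.** *Assume $\rho_+\ne\rho_-$, $\rho_\pm\ne1$, and $|J_1|\ne|J_2|$. For all sufficiently small $\omega\neq0$, the edge modes are as follows.*

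| | $\rho<1$ | $\rho>1$ |
|---|---|---|
| $\nu=1$ | $E_{\rm z}$ | $E_{\rm u}$ |
| $\nu=0$ | $E_{\rm z}$ and $E_{\rm u}$ | none |

*Their energies are*

$$
E_{\rm z}^2=\frac{\omega^2(m_2-m_1)^2}{(b_+^2-a_+^2)(b_-^2-a_-^2)}+O(\omega^4)>0,\tag{25}
$$

$$
E_{\rm u}^2=(b^2-a^2)\,\frac{J_2a-J_1b}{J_2a+J_1b}+O(\omega^2)<0 .\tag{26}
$$

*In particular, $n\equiv\nu \pmod 2$.*

*Proof.* The assumption $\rho_+\neq\rho_-$ implies $\kappa\ne0$. Put $c_\pm=J_2a_\pm+J_1b_\pm$ and $d_\pm=b_\pm^2-a_\pm^2$, and note that $\kappa_\pm=J_2a_\pm-J_1b_\pm$. Comparing coefficients shows that $4g_1g_2-r^2=(c_+s+\kappa_+d_+)(c_-s+\kappa_-d_-)$. Hence

$$
\mathcal C(s)=4\omega^2g_1g_2-s\,(c_+s+\kappa_+d_+)(c_-s+\kappa_-d_-).\tag{27}
$$

Edge energies are bounded by $\|\mathcal H\|$. As $\omega\to0$, they can therefore arise only from roots that approach $s=0$ or, if $c_\pm\ne0$, $s_\pm=-\kappa_\pm d_\pm/c_\pm$.

At $s=0$, Eq. (17) gives $\mu=m_1/m_2$ and $\eta=-2Q/m_2$. The roots of Eq. (11) are $-a_\pm/b_\pm$, so this branch is an edge mode exactly when $\rho<1$. Equation (27) gives $s=-4\omega^2\kappa^2/(d_+d_-)+O(\omega^4)$. Together with $d_+d_-+4\kappa^2=(m_2-m_1)^2$, this is Eq. (25).

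At $s=s_\pm$, we have

$$
(g_1,g_2)=-\frac{\kappa_\pm(J_2^2-J_1^2)}{c_\pm}\,(a_\pm^2,\,b_\pm^2).
$$

Equation (17) and the condition $e_\pm=0$ then give

$$
\mu=\frac{a_\mp b_\pm}{a_\pm b_\mp},\qquad \eta=-(1+\mu)\,\frac{J_1a_\pm+J_2b_\pm}{c_\pm}.
$$

The two values of $\mu$ differ, so $s_+\ne s_-$ and all limiting roots are simple. They remain real at small $\omega$. Since $|\mu|=\rho_\mp/\rho_\pm$, only the sign belonging to $(a,b)$ can qualify. The remaining condition $|\eta|<1+\mu$ is decided by the identity

$$
(J_2a+J_1b)^2-(J_1a+J_2b)^2=(J_2^2-J_1^2)(a^2-b^2).
$$

It holds exactly when the right side is positive. If $J_2a+J_1b=0$, the right side is negative, in agreement with the absence of this root. All these conditions hold or fail strictly, so the outcome persists at small $\omega$.

Finally, $-s_\pm=(J_2^2a^2-J_1^2b^2)(b^2-a^2)/(J_2a+J_1b)^2$. This is negative whenever $(J_2^2-J_1^2)(a^2-b^2)>0$, which proves Eq. (26). ∎

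The zero modes at $\omega=0$ require only $\rho_+\rho_-<1$, whereas their continuation $E_{\rm z}$ requires both $\rho_+<1$ and $\rho_-<1$. This confirms the fragility of the anomalous zero modes anticipated in Ref. [7]. It also explains why Ref. [4] found no surviving modes for positive couplings with $J_1>J_2$ and $\Delta_1>\Delta_2$, which is the entry $\nu=0$, $\rho>1$.

The opposite inequalities, which Ref. [4] associates with survival, are not sufficient. For example, $(J_1,J_2,\Delta_1,\Delta_2)=(1,4,3,5)$ has $\rho_+=4/9$ and $\rho_-=2$. Its zero modes are lost, and its only edge mode has $E^2\to-7/3$.

The mode $E_{\rm u}$ does not descend from a zero mode. It appears even when the chain is trivial at $\omega=0$. An example is $(1,2,3,1)$, for which $\rho_+\rho_-=8/3$ and $E_{\rm u}^2\to-5$.

*Strong frequency*

For $\beta=\pm1$, let $\Phi_\beta(s)=m_2g_1+m_1g_2-\beta q$, a polynomial of degree at most two. We call *thresholds* the numbers

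$$
\frac{|s_*+\mathcal J_\beta^2-\mathcal D_\beta^2|}{2|\mathcal J_\beta|}\qquad\text{and}\qquad\sqrt{\frac{\kappa(m_2-m_1)}{R}},\tag{28}
$$

where $s_*$ runs over the real zeros of $\Phi_\beta$. The last number is included only if it is defined and real.

**Corollary 2.** *Assume $\kappa\neq0$, $J_2\ne0$, and $|J_1|\ne|J_2|$. There are at most five thresholds. For $|\omega|>\omega_c$, the number of edge values of $E^2$, counted with their multiplicity in Eq. (16), can change only when $|\omega|$ equals a threshold. Above $\omega_c$ and all thresholds, $n=\nu$. For $\nu=1$ the mode has*

$$
E^2=\omega^2-\kappa^2/J_2^2+O(\omega^{-2}).\tag{29}
$$

*Proof.* The polynomials $g_1$ and $g_2$ have no common zero. At the zero of $g_2$, Eqs. (15) and (22) show that Eq. (11) has the roots $0$ and $-J_1/J_2$. Since $\Phi_\beta=m_2g_1(1-\beta\eta+\mu)$, neither $\Phi_{\pm1}$ vanishes identically, and there are at most five thresholds.

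The conditions on $s$ in Theorem 2, other than Eq. (16), are open and independent of $\omega$. They keep $g_1$ away from zero, because $|\mu|<1$. They also keep $s$ bounded: as $s\to\infty$, $\mu$ diverges if $J_1=0$, and $\eta$ diverges if $J_1\ne0$.

The count can therefore change only at a limit of edge modes where Eq. (11) acquires a root on the unit circle. By continuity this root is a zero of $F$, so $s$ is real for $|\omega|>\omega_c$. Equation (11) then has real coefficients, which leaves two possibilities.

- The root is $\beta=\pm1$. Then $\Phi_\beta(s)=0$ and $F=(s+\mathcal J_\beta^2-\mathcal D_\beta^2)^2-4\omega^2\mathcal J_\beta^2=0$, which gives the first expression in Eq. (28).
- The roots are complex conjugates, so $\mu=1$ and $r=0$. Equation (16) gives $\omega^2=s$, and hence the second expression. Here $R\ne0$, since $r$ cannot vanish identically for $|J_1|\ne|J_2|$.

As $|\omega|\to\infty$, the bounded roots of $\mathcal C$ approach the simple zeros of $g_1g_2$, with errors $O(\omega^{-2})$. Near a zero of $g_1$, $\mu$ diverges. Near the zero of $g_2$, the Bloch factors approach $0$ and $-J_1/J_2$. This gives $n=\nu$ and Eq. (29). ∎

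*Intermediate frequency*

The bound $n\le3$ is attained. Take $(J_1,J_2,\Delta_1,\Delta_2)=(4,5,1,0)$ and $\omega^2=10$. Then

$$
\mathcal C=-25(s-10)(63s^2-154s+100),
$$

$$
\mu=\frac{15(s-1)}{16s-25},\qquad \eta=\frac45\left[\frac{(s-1)(s-25)}{16s-25}-1\right].
$$

At the complex roots $s=(77\pm\mathrm i\sqrt{371})/63$, we find

$$
\mu=\frac{2\mp\mathrm i\sqrt{371}}{25},\qquad\eta=\frac{-280\pm16\mathrm i\sqrt{371}}{315},\qquad \eta-\bar\eta\mu=\frac{-504\pm152\mathrm i\sqrt{371}}{7875}.
$$

Thus $|\eta-\bar\eta\mu|^2<0.143<0.16=(1-|\mu|^2)^2$. Both roots give edge modes, and they continue to do so for nearby $\omega$.

At the real root $s=10$, we have $\mu=1$, $\eta=-8/5$, $ds/d(\omega^2)=1$, and $d\mu/ds<0$. Hence $n=2$ just below $\omega^2=10$, and $n=3$ just above it. The example also shows that the parity rule $n\equiv\nu$ can fail at intermediate frequencies.

## IV. Effect of spatial disorder

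We now ask whether disorder in $\omega$ revives the NHSE, as suggested by the $N=100$ data of Ref. [4]. For a different model, Nakai *et al.* [17] found, through numerics and a symmetry argument, that a symmetry holding only on average does not protect a skin effect. We prove a statement of this kind for the modified BKC. The proof averages over a single boundary parameter, in the spirit of spectral averaging [18].

Let the five parameters of every cell be independent bounded real random variables, with distributions that do not depend on the cell. Assume that $m_1m_2\ne0$ almost surely and that $\omega_j$ has a bounded probability density. This includes the uniform disorder of Ref. [4].

Fix $\ell$ and $\theta>0$. Let $f_N$ be the fraction of the $4N$ eigenvalues that have a normalized eigenvector with weight at least $\theta$ in the first or last $\ell$ cells. An NHSE with an $N$-independent localization length keeps $f_N$ bounded away from zero for some $\ell$ and $\theta$.

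**Theorem 3.** *For every $\ell$ and $\theta$, and for any mean and width of the frequency distribution, the disorder average of $f_N$ tends to zero as $N\to\infty$.*

*Proof.* By reflection, it suffices to treat the left end. Fix all parameters of a semi-infinite chain except $t=\omega_1$, and let $\mathcal E(t)$ be its set of edge energies.

*Step 1: each $E$ belongs to $\mathcal E(t)$ for only finitely many $t$.*

Consider the square-summable sequences $(v_1,u_2,v_2,\dots)$ that solve Eq. (5) in the cells $j\ge2$. Their data $(v_1,\zeta)$, with $\zeta=M_{2,1}u_2$, form a subspace of $\mathbb C^4$ that does not depend on $t$.

All matrices in Eq. (5) are symmetric. For two such sequences, the Wronskian

$$
v_j^TM_{2,j}u'_{j+1}-(v_j')^TM_{2,j}u_{j+1}
$$

is therefore independent of $j$. It vanishes because the sequences decay. The subspace is thus isotropic and is contained in a Lagrangian plane. Such a plane has the form $Uv_1+V\zeta=0$, where the $2\times4$ matrix $(U,V)$ has rank two and $UV^T$ is symmetric.

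The matrix $Y=\mathrm{adj}(U)V$ is then also symmetric. Up to signs, the six $2\times2$ minors of $(U,V)$ are $\det U$, $\det V$, and the entries of $Y$.

For $s=t^2-E^2\ne0$, the equations in the first cell give $\zeta=-\Lambda v_1$, with $v_1\ne0$ for an edge mode. In terms of the couplings of that cell,

$$
\Lambda=D-M_1D^{-1}M_1=\frac1s\begin{pmatrix}t(s-a_+^2)&-E(s+m_1)\\-E(s+m_1)&t(s-a_-^2)\end{pmatrix}.
$$

An edge mode thus requires the vanishing of

$$
\begin{aligned}
s\det(U-V\Lambda)={}&s\det U-tY_{11}(s-a_+^2)-tY_{22}(s-a_-^2)\\
&+2EY_{12}(s+m_1)+\det V\;s\det\Lambda .
\end{aligned}\tag{30}
$$

Here $s\det\Lambda$ is a monic quartic in $t$. Suppose that Eq. (30) vanishes identically in $t$. The coefficients of $t^4$, $t^3$, $t^2$, and $t^0$ give, in turn,

$$
\det V=0,\qquad Y_{22}=-Y_{11},\qquad \det U+2EY_{12}=0,\qquad Em_1Y_{12}=0 .
$$

For $E\ne0$, this implies $Y_{12}=\det U=0$. For $E=0$, the two quadratures decouple, so $U$ and $V$ may be chosen diagonal and the same conclusion holds. Finally, $-Y_{11}^2=\det Y=\det U\det V=0$. All six minors vanish, which is a contradiction.

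*Step 2: the density of states is asymptotically independent of $t$.*

Let $\lambda_{N,t}$ be the normalized eigenvalue distribution of $\mathcal H_N$, and let $\bar\lambda_N$ be its average over $t$. For a smooth, compactly supported function $h$,

$$
\int h\,d\lambda_{N,t}=\frac1{8\pi N}\int\nabla^2h(E)\,\ln|\det(\mathcal H_N-E)|\,d^2E .
$$

For almost every $E$, the determinant is a nonzero polynomial in $t$ of degree at most four.

Let $t'$ be an independent copy of $t$. Since the density is bounded and compactly supported, the mean of $\big|\ln|t-z|-\ln|t'-z|\big|$ is bounded uniformly in $z\in\mathbb C$. Factoring the polynomial therefore gives

$$
\mathbb E_t\left|\int h\,d\lambda_{N,t}-\int h\,d\bar\lambda_N\right|\le\frac{C_h}{N}.\tag{31}
$$

*Step 3: conclusion.*

All spectra lie in a fixed disk. Apply Eq. (31) to a countable dense set of test functions. Every sequence of lengths then has a subsequence along which $\lambda_{N,t}\to\lambda$ for almost every $t$, with $\lambda$ independent of $t$.

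The set $\{(t,E):E\in\mathcal E(t)\}$ is measurable. Indeed, by the limit argument of Sec. III B, it is a countable union of closed sets. Step 1 and Fubini's theorem now give $\lambda(\mathcal E(t))=0$ for almost every $t$.

For such $t$, let $Z$ be the compact set of limit points of the eigenvalues counted at the left end. The limit argument gives $Z\subset\mathcal E(t)$. These eigenvalues eventually lie in every closed neighborhood of $Z$, so the upper limit of their fraction is at most $\lambda(Z)=0$.

By dominated convergence, the $t$-average of this fraction tends to zero along the subsequence. Since the original sequence was arbitrary, it tends to zero as $N\to\infty$. Averaging over the remaining parameters completes the proof. ∎

The revival reported in Ref. [4] therefore does not persist as an NHSE with finite localization length when $N\to\infty$. Theorem 3 leaves room for Anderson localization throughout the sample, and it gives no rate of convergence.

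## V. Physical interpretation of instabilities

In the cavity realization proposed in Ref. [4], $\omega$ is the detuning of the cavities from half the pump frequency. An edge energy with $\mathrm{Im}\,E\neq0$ describes parametric amplification confined to the boundary.

For a real root $s$, Eq. (16) reads $E^2=-sr^2/(4g_1g_2)$, so the mode is stable exactly when $sg_1g_2<0$. Nonreal roots give modes that both oscillate and grow, like the edge instabilities found by Barnett in another bosonic SSH chain [19].

The mode $E_{\rm u}$ is unusual in that its growth rate does not vanish with the detuning. This is possible because the limits $N\to\infty$ and $\omega\to0$ do not commute. Our results take $N\to\infty$ first, whereas a chain of fixed length recovers its $\omega=0$ spectrum at sufficiently small detuning [7]. The Bloch bands of Eq. (7) are also unstable at weak detuning, so $E_{\rm u}$ need not be the fastest growing mode.

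## VI. Concluding remarks

We have extended the exact edge-mode analysis of the modified BKC from $\omega=0$ to all onsite frequencies. The cubic (16) and the test (18) determine every edge energy, including complex ones, and Eq. (19) gives the wave functions. They yield the survival criterion for zero modes, a new unstable edge mode, explicit transition frequencies for $|\omega|>\omega_c$, and the sharp bound $n\le3$. The NHSE is absent in the thermodynamic limit at every fixed $\omega\neq0$, and frequency disorder does not restore it.

Our analysis assumes real couplings. Complex couplings generally remove the symmetry $\beta\to\beta^{-1}$ on which the reduction relies, and they remain to be treated. A quantitative version of Theorem 3 and its extension to driven chains [6] are also open.
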